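\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bb}[1]{\mathbf{#1}}
\begin{document}

\title{On The Infrared Logarithms And Power Corrections Of The Spin-Dependent Heavy Quark--Antiquark Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wilson-loop functions in the order-$1/m^2$ spin-dependent potential are factorized at short distance into perturbative coefficients and three vacuum correlators of the gluon field. From three loops on they contain logarithms of $\alpha_s$, which the summation of quark-mass logarithms does not include. We obtain the leading ones for the spin-orbit, tensor and spin-spin potentials and sum them to all orders, for unequal masses. For the last two potentials we also obtain all four-loop logarithms. The spin-orbit result depends on a non-Abelian coupling of the quark spin to the chromoelectric field, which we match and renormalize. This coupling also cancels the leading gluon-condensate term of $V_2'$, so the leading power correction to the spin-orbit force is pure Thomas precession.
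\end{abstract}
\maketitle

The spin-dependent force between a heavy quark and a heavy antiquark has been studied along two lines. The first expresses it through field-strength insertions in a static Wilson loop. Eichten and Feinberg~\cite{EF} introduced this representation, and Gromes~\cite{Gromes} found the constraint imposed by Lorentz invariance. Chen, Kuang and Oakes~\cite{CKO} supplied the matching coefficients that sum the leading logarithms of the quark masses. In the normalization of Ref.~\cite{PV}, their formula at $r\ne0$ is
\begin{align}
V_{\rm SD}={}&\sum_{n=1,2}\frac{\bb S_n\cdot\bb L}{m_n^2\,r}\Big(c_nV_2'-\frac12V_0'\Big)
+\frac{(c_1\bb S_1+c_2\bb S_2)\cdot\bb L}{m_1m_2\,r}\,V_2'\nonumber\\
&+\frac{c_1c_2}{m_1m_2}\Big[S_T\,V_3+\frac13\,\bb S_1\cdot\bb S_2\,V_4\Big].
\label{cko}
\end{align}
Here $S_T=(\bb S_1\cdot\hat{\bb r})(\bb S_2\cdot\hat{\bb r})-\frac13\bb S_1\cdot\bb S_2$, $c_n=c_F(\mu,m_n)$ is the chromomagnetic coefficient, and $V_0$ is the static energy. The functions $V_2'$, $V_3$ and $V_4$ are mass-independent correlators that can be computed on the lattice~\cite{EW}. The second line of work evaluates the force in perturbation theory. The one-loop terms are old~\cite{oneloop}, the mass logarithms have been summed at next-to-leading accuracy~\cite{PPS}, and two-loop results are now available~\cite{MST,EMPP}.

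These calculations treat $1/r$ as the only scale in the correlators. For $V_0$ this fails at three loops~\cite{ADM}. The pair can emit a gluon and become a color octet, at an energy cost $\Delta\sim\alpha_s/r$, and ``ultrasoft'' logarithms of $r\Delta$ appear. They have been computed and summed for the static energy~\cite{BPSV,PS,BGSV} and for spin-independent corrections to it~\cite{PPSt}. Less is known in the spin-dependent case. The closest work, Ref.~\cite{PPS}, identifies two operators that produce such logarithms but does not compute the coefficients, and Ref.~\cite{EMPP} leaves ultrasoft effects aside. The leading magnetic-dipole contribution to the spin-spin force has been used for the $S$-wave hyperfine splitting~\cite{hfs}, and we do not claim that term as new.

In this paper we derive the ultrasoft part of every function in Eq.~(\ref{cko}). We use the multipole expansion of potential NRQCD~\cite{BPSV}, with the sources on prescribed trajectories. The main results are the factorization formulas (\ref{f2})--(\ref{f4}), the resummed potential (\ref{main}), the four-loop logarithms (\ref{l3})--(\ref{K}), and the power corrections (\ref{cond}). To our knowledge the spin-orbit and tensor results and the four-loop terms are new. As in Refs.~\cite{EF,CKO}, the $1/m$ expansion is made first. Our results therefore concern the Wilson-loop potentials. They are not level shifts of a Coulombic state, for which the kinetic energy is comparable to $\Delta$.

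We begin with the definitions. Let $T_1^a$ and $T_2^a$ be the color generators of the quark and the antiquark, and let $\bb r=\bb x_1-\bb x_2$. The spins enter through $-c_n\bb S_n\cdot\bb M_n/m_n$, where $\bb M_n=T_n^a\,g\bb B^a(\bb x_n)$. The correlators of Refs.~\cite{EF,PV} are the linear response of $\bb M_1$ to slow uniform motion of the sources, and the static two-point function:
\begin{align}
\langle\bb M_1\rangle&=\hat{\bb r}\times(V_2'\,\bb v_2-V_1'\,\bb v_1),\label{def2}\\
-\int_{-\infty}^{\infty}\!d\tau\,\langle M_1^i(\tau)M_2^j(0)\rangle
&=\Big(\hat r^i\hat r^j-\frac{\delta^{ij}}3\Big)V_3+\frac{\delta^{ij}}3V_4 .\label{def34}
\end{align}
Throughout, $\tau$ is imaginary time and $\bb E$, $\bb B$ are the Hermitian fields. The Gromes relation $V_2'-V_1'=V_0'$ has been used to eliminate $V_1'$ from Eq.~(\ref{cko}).

We work in the $\overline{\rm MS}$ scheme at $\mu=\mu_r\equiv e^{-\gamma_E}/r$, and write
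\[
\alpha=\alpha_s(\mu_r),\qquad \beta_0=\tfrac{11}3C_A-\tfrac43T_Fn_f,\qquad a_1=\tfrac{31}9C_A-\tfrac{20}9T_Fn_f .
\]
Each function splits as $V=V^s+\delta V$, where $V^s$ is the contribution of the scale $1/r$. Through one loop, Eqs.~(2.21)--(2.27) of Ref.~\cite{PPS} give
\begin{align}
V_0'^s=V_2'^s&=\frac{C_F\alpha}{r^2}\Big[1+\frac\alpha\pi\Big(\frac{a_1}4-\frac{\beta_0}2\Big)\Big],\qquad
V_4^s=\frac{C_F\alpha^2}{\pi r^3}\Big(\beta_0-\frac72C_A\Big),\nonumber\\
V_3^s&=\frac{3C_F\alpha}{r^3}\Big(1+\frac\alpha\pi\,t\Big),\qquad t=\frac13T_Fn_f-\frac34C_A .
\label{soft}
\end{align}
To this order the potentials in a general color state are proportional to $T_1\cdot T_2$. The other color factors, $(T_1\cdot T_2)^2$ and $C_F\,T_1\cdot T_2$, multiply Abelian diagrams, which exponentiate. Since $T_1\cdot T_2$ equals $-C_F$ in the singlet and $C_A/2-C_F$ in the octet, the octet-minus-singlet differences of $V_0^s$ and $V_{3,4}^s$ are
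\begin{equation}
\Delta=\frac{C_A\alpha}{2r}\Big(1+\frac{a_1\alpha}{4\pi}\Big),\qquad
\Delta_{3,4}=-\frac{C_A}{2C_F}V^s_{3,4}.
\label{delta}
\end{equation}

Next we construct the effective theory below the scale $1/r$. Keep the quark at rest, let the antiquark move with $\dot{\bb r}=-\bb v_2$, and expand all fields about $\bb x_1$ in the Fock--Schwinger gauge. The sources then have the Hamiltonian $V+(T_1^a+T_2^a)gA^{0a}+H_I$. At lowest order $V=\alpha\,T_1\cdot T_2/r$, and
\begin{equation}
H_I=T_2^a\Big[\bb r\cdot g\bb E^a-\frac12(\bb r\times\dot{\bb r})\cdot g\bb B^a-\frac12r^ir^j(D^igE^j)^a\Big].
\label{HI}
\end{equation}
We shall show that the insertion $\bb M_1$ is represented by
\begin{equation}
\bb M_1=w\,T_1^a\,g\bb B^a
+w_E\,\alpha f^{abc}T_1^aT_2^b\;\hat{\bb r}\times g\bb E^c
+\alpha\,T_1\cdot T_2\,\frac{\bb v_2\times\bb r}{r^3},
\label{M}
\end{equation}
with $w=w_E=1$ at the scale $\mu_r$. The last term is the Biot--Savart field of the antiquark. The product $M_1^iM_2^j$ contains in addition a field-free contact term, given by $V^s_{3,4}$ in the appropriate color channel.

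Symmetry restricts the $O(\alpha)$ terms with one low-energy field. A diagram with one gluon exchanged between the lines either iterates the potential or carries the color factor $f^{abc}T_1^aT_2^b$. Time reversal conjugates the generators, so $f^{abc}T_1^aT_2^b\bb E^c$ is odd and $f^{abc}T_1^aT_2^b\bb B^c$ is even. Combined with parity, this has three consequences for static sources:
\begin{itemize}
\item[(a)] The electric dipole in $H_I$ has no $O(\alpha)$ correction.
\item[(b)] The only $O(\alpha)$ term in $\bb M_1$ with one undifferentiated field is the second term of Eq.~(\ref{M}).
\item[(c)] The contact term of $M_1^iM_2^j$ has no $O(\alpha)$ part linear in $\bb E$.
\end{itemize}

The coefficient in (b) follows from a classical problem. Take a constant field $\bar{\bb E}$ in the gauge $\bar{\bb A}=0$, $\bar A^0=-\bar{\bb E}\cdot\bb x$, with $\bb x$ measured from the antiquark. The color of the antiquark then does not precess, and the straight Wilson line between the sources is trivial. The antiquark's Coulomb field is $a^{0b}=gT_2^b/(4\pi|\bb x|)$, with $\bb e=-\nabla a^0$. We linearize Amp\`ere's law $\bb D\times\bb B=D_0\bb E$, where $(D_0X)^a=\partial_tX^a-gf^{abc}A^{0b}X^c$. The induced static field $\bb b$ obeys $\nabla\cdot\bb b^a=0$ and
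\begin{equation}
\nabla\times\bb b^a=-gf^{abc}\big(\bar A^{0b}\bb e^c+a^{0b}\bar{\bb E}^c\big)
=-\alpha f^{abc}T_2^b\,\frac{\bar{\bb E}^c+\hat{\bb x}(\hat{\bb x}\cdot\bar{\bb E}^c)}{|\bb x|}.
\end{equation}
For constant $\bb W$ one has $\nabla\times(\bb W\times\hat{\bb x})=[\bb W+\hat{\bb x}(\hat{\bb x}\cdot\bb W)]/|\bb x|$. Hence
\begin{equation}
\bb b^a=\alpha f^{abc}T_2^b\;\hat{\bb x}\times\bar{\bb E}^c .
\label{bfield}
\end{equation}
A homogeneous solution of the same dimension would be a constant axial vector linear in $\bar{\bb E}$, and none exists. Multiplying by $gT_1^a$ and setting $\bb x=\bb r$ gives $w_E=1$.

Since $[T_1\cdot T_2,T_1^c]=if^{abc}T_1^aT_2^b$, the new term equals $-iw_E[V,T_1^c]\,\bb r\times g\bb E^c$. Between singlet and octet we therefore have
\begin{equation}
\bb M_1\to T_1^a\big[w\,g\bb B^a\mp iw_E\Delta\;\bb r\times g\bb E^a\big],
\label{MSO}
\end{equation}
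with the upper sign when the singlet is the initial state. Singlet-octet operators with this anti-Hermitian structure were allowed for in Ref.~\cite{BBHV}. We know of no earlier matching of the coefficient.

We now renormalize the low-energy fields at a scale $\nu<\mu_r$. At one loop, the divergences on a single line are those of heavy quark effective theory. The operator $g\bb E$ is not renormalized. A smooth Wilson line needs no new operators, so the coefficients in Eq.~(\ref{HI}) stay fixed. The magnetic insertion runs as $c_F$ does~\cite{CKO}:
\begin{equation}
\nu\frac{dw}{d\nu}=\frac{C_A\alpha_s}{2\pi}\,w,\qquad
w(\nu)=\Big[\frac{\alpha_s(\nu)}{\alpha}\Big]^{-C_A/\beta_0}.
\label{w}
\end{equation}
By the time-reversal argument above, exchange between the lines does not change these statements. The running of the field-free terms is of relative order $\alpha^3$ and can be neglected inside $\delta V$.

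It remains to treat the mixing of the bilocal product of $\bb B$ and the dipole into the second term of Eq.~(\ref{M}). A source displaced by $\bb y$ contributes $+\int d\tau\,T_2^b\,\bb y\cdot g\bb E^b$ to the exponent of the Wilson loop. Contract this field with the insertion, to first order in a background. Color, parity and dimension fix the leading singularity up to a constant $\kappa$:
\begin{equation}
{\cal T}\big[T_2^b\,\bb y\cdot g\bb E^b(\tau)\;T_1^ag\bb B^a(0)\big]\to
-\kappa\,\frac{\alpha_s}{\pi\tau^2}\,f^{abc}\,{\cal T}\big[T_2^b(\tau)T_1^a(0)\big]\,\bb y\times g\bb E^c .
\label{ope}
\end{equation}
Terms with a derivative of the background come with $1/\tau$. They cancel between $\tau>0$ and $\tau<0$ when the two fields are on different lines.

To find $\kappa$, put both fields on one line that moves as $\bb y=\bb u\tau$, with real-time velocity $\bb v=i\bb u$. Integrate over $\tau_a<|\tau|<\tau_b$ and use $f^{abc}[T^b,T^a]=-iC_AT^c$. The result is
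\[
\kappa\,\frac{C_A\alpha_s}{\pi}\ln\frac{\tau_b}{\tau_a}\;\bb v\times g\bb E^cT^c .
\]
By Lorentz invariance the rest-frame field $\bb B-\bb v\times\bb E$ acquires as a whole the factor $1-(C_A\alpha_s/2\pi)\ln(\tau_b/\tau_a)$. This is the relation $c_S=2c_F-1$ of Ref.~\cite{CKO}. Since $g\bb E$ is not renormalized by itself, the mixing must supply the change in the $\bb v\times\bb E$ term. Thus $\kappa=1/2$.

For two lines we have $\bb y=-\bb r$ and $T_2^b(\tau)=T_2^b+\tau[V,T_2^b]+\cdots$. The first term gives a power divergence. The second gives a logarithm, whose color factor is
\[
f^{abc}\big[[V,T_2^b],T_1^a\big]=-\Delta\,f^{abc}T_1^aT_2^b .
\]
Here we used $f^{ade}f^{beg}f^{cgd}=\frac12C_Af^{abc}$. The interval $\tau_a<|\tau|<\tau_b$ therefore shifts $w_E$ by $-w\,(\kappa C_A\alpha_s/2\pi)\ln(\tau_b/\tau_a)$. It follows that
\begin{equation}
\nu\frac{dw_E}{d\nu}=\frac{C_A\alpha_s}{4\pi}\,w,\qquad w_E(\nu)=\frac{1+w(\nu)}2 .
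\label{wE}
\end{equation}
This completes the effective theory.

We can now calculate the potentials. Let $k$ be the larger of $\Delta$ and $\Lambda_{\rm QCD}$, and assume $\eta\equiv rk\ll1$, so that $\alpha\lesssim\eta$. A field strength counts as $k^2$ and a time integral as $1/k$.
\begin{itemize}
\item The three terms of $H_I$ have weights $\eta$, $v\eta$ and $\eta^2$.
\item Expanding $\bb r(\tau)$ about $\tau=0$ costs $v/\eta$.
\item The three terms of $\bb M_1$ have sizes $k^2$, $\eta k^2$ and $vk^2/\eta$. The contact term has size $k^3/\eta^2$.
\item Each further derivative, or gluon exchanged at the scale $1/r$, costs $\eta$. Each further field costs $\eta^2$.
\end{itemize}
We need $\langle\bb M_1\rangle$ through order $v\eta k^2$, and the double insertion through order $\eta k^3$.

The low-energy dynamics enters through
\begin{equation}
\frac{T_F}{N_c}\big\langle gE^{ia}(\tau)\,\phi^{ab}\,gE^{jb}(0)\big\rangle=\delta^{ij}G_E(\tau),\qquad
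\frac{T_F}{N_c}\big\langle gB^{ia}(\tau)\,\phi^{ab}\,gB^{jb}(0)\big\rangle=\delta^{ij}G_B(\tau),
\end{equation}
where $\phi$ is the adjoint Wilson line. The mixed correlator $\langle E\phi B\rangle$ vanishes by parity. We abbreviate $[f]=\int_0^\infty d\tau\,e^{-\Delta\tau}f(\tau)$. On the singlet $T_2^a=-T_1^a$. Second-order perturbation theory in the dipole then gives the known shift of the static energy~\cite{BPSV} and the probability $P$ of the octet component:
\begin{equation}
\delta V_0=-r^2[G_E],\qquad P=r^2[\tau G_E].
\label{f0}
\end{equation}

For $V_2'$ set $\bb r(\tau)=\bb r+\bb u\tau$ with $\bb u=i\bb v_2$. At first order in $H_I$,
\[
\delta\langle\bb M_1\rangle=-\int_0^\infty d\tau\,e^{-\Delta\tau}\big\langle H_I(\tau)\bb M_1(0)+\bb M_1(0)H_I(-\tau)\big\rangle .
\]
The product of $\bb B$ with the electric dipole vanishes by parity. Its product with the quadrupole vanishes because $r^ir^j$ is symmetric, whereas the correlator is proportional to $\epsilon^{ijk}$. The time dependence of $\Delta$ multiplies only terms that vanish for static sources. By the counting above, four contributions remain.

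(i) The field $\bb B$ with the magnetic term of $H_I$ gives
\[
-i\,\bb r\times\bb u\;w[G_B]=\bb r\times\bb v_2\;w[G_B].
\]

(ii) The electric term of Eq.~(\ref{MSO}) with the dipole gives
\[
-iw_E\Delta\,\big[\{\bb r\times\bb r(\tau)-\bb r\times\bb r(-\tau)\}G_E\big]=\bb r\times\bb v_2\;2w_E\Delta\,[\tau G_E].
\]

(iii) The Biot--Savart term takes its octet value with probability $P$. This gives
\[
P\,\frac{C_A\alpha}2\,\frac{\bb v_2\times\bb r}{r^3}=-\bb r\times\bb v_2\;\Delta\,[\tau G_E].
\]

(iv) The field $\bb B$ with two dipoles involves a three-point function. For coincident static sources in the singlet, with $V$ set to zero, write
\[
\big\langle{\cal T}\;T_2^agE^{ia}(\tau_1)\;T_2^bgE^{jb}(\tau_2)\;T_1^cgB^{kc}(0)\big\rangle=\epsilon^{ijk}F(\tau_1,\tau_2).
\]
For $\tau_1>\tau_2$ the pair is an octet during the time $\tau_*=\max(\tau_1,0)-\min(\tau_2,0)$. Also $\bb r(\tau_1)\times\bb r(\tau_2)=-(\tau_1-\tau_2)\,\bb r\times\bb u$. The contribution is therefore $\bb r\times\bb v_2\,w[G_3]$, where
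\begin{equation}
G_3(\tau)=-i\int_{\tau_1>\tau_2}d\tau_1d\tau_2\,(\tau_1-\tau_2)\,F(\tau_1,\tau_2)\,\delta(\tau-\tau_*).
\end{equation}
In perturbation theory $G_3$ starts at order $\alpha_s^2$.

Terms (ii) and (iii) combine with the coefficient $2w_E-1$, which equals $w$ by Eq.~(\ref{wE}).

In Eq.~(\ref{def34}) there are two contributions of order $k^3$. The two magnetic fields give $2w^2\delta^{ij}[G_B]$, and the contact term gives $P\Delta_{3,4}$. At order $\eta k^3$ one may add a dipole or a spatial derivative, or replace a magnetic field by the electric term of Eq.~(\ref{M}). Each of these produces a parity-odd vacuum correlator. The remaining $O(\alpha)$ vertex corrections are excluded by (a)--(c), except for a contact term linear in $\bb B$, which does not correlate with the dipole. Only the one-loop terms in Eq.~(\ref{delta}) survive at this order. We thus obtain
\begin{align}
\delta V_2'&=r\,w\,\big[G_B+G_3+\Delta\,\tau G_E\big]+O(\eta\,rk^3),\label{f2}\\
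\delta V_3&=r^2\Delta_3\,[\tau G_E]+O(\eta^2k^3),\label{f3}\\
\delta V_4&=6w^2[G_B]+r^2\Delta_4\,[\tau G_E]+O(\eta^2k^3).\label{f4}
\end{align}
These formulas hold for any ratio $\Delta/\Lambda_{\rm QCD}$. The functions $G_E$, $G_B$ and $G_3$ depend on neither $r$ nor the masses.

For $\Delta\gg\Lambda_{\rm QCD}$ the correlators are perturbative. Eidem\"uller and Jamin computed them at next-to-leading order in terms of two functions $D$ and $D_1$, in Eqs.~(2.2)--(2.4) of Ref.~\cite{EJ}. Up to the factor $g^2T_F/N_c$, we have $G_B=D+D_1$ and $G_E=-(D+D_1+\tau^2\partial D_1/\partial\tau^2)$. Write $G_X=\int_0^\infty dq\,\rho_X(q)e^{-q\tau}$ and use
\[
\int_0^\infty dq\,q^3e^{-q\tau}\ln\frac{\nu^2}{4q^2}=\frac6{\tau^4}\Big(\ln\frac{e^{2\gamma_E}\nu^2\tau^2}4-\frac{11}3\Big).
\]
Their result becomes
\begin{align}
\rho_X&=a\,q^3\Big\{1+\frac{\alpha_s}\pi\Big(b_X\ln\frac{\nu^2}{4q^2}+e_X\Big)\Big\},\qquad a=\frac{2C_F\alpha_s(\nu)}{3\pi},\label{rho}\\
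b_E&=\frac{\beta_0}4,\qquad e_E=\frac56\beta_0+\Big(\frac{\pi^2}3+\frac{13}{12}\Big)C_A,\nonumber\\
b_B&=\frac{\beta_0}4-\frac{C_A}2,\qquad e_B=\frac{13}{12}\beta_0+\Big(\frac{\pi^2}3-\frac14\Big)C_A.\nonumber
\end{align}
The values of $b_X$ confirm that $G_E$ and $w^2G_B$ are independent of $\nu$ at this order.

Four derivatives with respect to $\Delta$ make $[G_X]=\int dq\,\rho_X/(q+\Delta)$ convergent. Its logarithmic dependence on $\Delta$ is therefore independent of the regulator. It can be read from the analytic continuation $\int_0^\infty dq\,q^{3+s}/(q+\Delta)=\pi\Delta^{3+s}/\sin\pi s$. With $\lambda=\ln(\nu/2\Delta)$ and $[\tau G_X]=-\partial_\Delta[G_X]$,
\begin{align}
[G_X]&\doteq-a\Delta^3\Big\{\lambda+\frac{\alpha_s}\pi\big(b_X\lambda^2+e_X\lambda\big)\Big\},\nonumber\\
[\tau G_X]&\doteq a\Delta^2\Big\{3\lambda+\frac{\alpha_s}\pi\big(3b_X\lambda^2+(3e_X-2b_X)\lambda\big)\Big\}.
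\label{logs}
\end{align}
The sign $\doteq$ omits polynomials in $\Delta$, which combine with $V^s$ and contain no $\ln\alpha$. At lowest order, where $r^2\Delta_3=-3\Delta$ and $\Delta_4=0$, this gives
\begin{equation}
(\delta V_0,\ \delta V_2',\ \delta V_3,\ \delta V_4)\doteq a\Delta^3\lambda\;(r^2,\ 2rw,\ -9,\ -6w^2).
\label{LO}
\end{equation}
The electric coupling in Eq.~(\ref{M}) decides the sign of the spin-orbit logarithm. Without it the coefficient $2$ would be $-4$.

The sum $V^s+\delta V$ does not depend on $\nu$. Hence $\nu\,dV^s/d\nu$ is minus the coefficient of $\lambda$ in Eq.~(\ref{LO}). We integrate this equation from $\mu_r$ down to $\nu=\Delta$, where $\delta V$ has no large logarithm. With $z=\alpha_s(\Delta)/\alpha$, the integrals $J_n=\int_\Delta^{\mu_r}(d\nu/\nu)\,a\,w^n$ are
\begin{equation}
J_0=\frac{4C_F}{3\beta_0}\ln z,\qquad
J_n=\frac{4C_F}{3nC_A}\Big(1-z^{-nC_A/\beta_0}\Big)\quad(n=1,2).
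\end{equation}
The functions $V_0'$, $V_2'$, $V_3$ and $V_4$ are thus shifted by $-r\Delta^3J_0$, $2r\Delta^3J_1$, $-9\Delta^3J_0$ and $-6\Delta^3J_2$. Let $V^s_{\rm SD}$ denote Eq.~(\ref{cko}) evaluated with the soft functions, and take $c_n=c_F(\mu_r,m_n)$. The improved potential is
\begin{align}
V_{\rm SD}=V^s_{\rm SD}+\Delta^3\Big\{&\sum_{n=1,2}\frac{\bb S_n\cdot\bb L}{m_n^2}\Big(2c_nJ_1+\frac12J_0\Big)
+\frac{2J_1}{m_1m_2}(c_1\bb S_1+c_2\bb S_2)\cdot\bb L\nonumber\\
&-\frac{c_1c_2}{m_1m_2}\big(9J_0\,S_T+2J_2\,\bb S_1\cdot\bb S_2\big)\Big\}.
\label{main}
\end{align}
The new terms sum all orders $\alpha^{3+j}\ln^j\alpha$ with $j\ge1$, on top of the mass logarithms in $c_n$. For $\alpha\ln(1/\alpha)\sim1$ they are of the same order as the two-loop terms in $V^s$. They are therefore required at next-to-next-to-leading logarithmic accuracy.

Equations (\ref{f3}) and (\ref{f4}) are accurate to one further order. Set $\nu=\mu_r$ and insert Eqs.~(\ref{soft}), (\ref{delta}) and (\ref{logs}). In terms of $L=-\ln(C_A\alpha)-\gamma_E$ and $\ell=C_FC_A^3\alpha^4/(12\pi)$, all the ultrasoft logarithms through four loops are
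\begin{align}
\delta V_3&\doteq-\frac{9\ell}{r^3}\Big\{L+\frac\alpha\pi\Big(\frac{\beta_0}4L^2+K_3L\Big)\Big\},\label{l3}\\
\delta V_4&\doteq-\frac{6\ell}{r^3}\Big\{L+\frac\alpha\pi\Big(\frac{\beta_0-2C_A}4L^2+K_4L\Big)\Big\},\label{l4}
\end{align}
where
\begin{align}
K_3&=t+\frac{a_1}2+e_E-\frac{\beta_0}6=\Big(\frac92+\frac{\pi^2}3\Big)C_A-\frac53T_Fn_f,\nonumber\\
K_4&=\frac{3a_1}4+e_B+\frac{\beta_0}2-\frac74C_A=\Big(\frac{115}{18}+\frac{\pi^2}3\Big)C_A-\frac{34}9T_Fn_f .
\label{K}
\end{align}
The $L^2$ terms agree with the expansions of $J_0$ and $J_2$. For the spin-orbit function, $J_1$ gives
\begin{equation}
\delta V_2'\doteq\frac{2\ell}{r^2}\Big\{L+\frac{\alpha}{4\pi}(\beta_0-C_A)L^2+O(\alpha L)\Big\}.
\end{equation}

The same formulas give the leading power corrections for $\Delta\gg\Lambda_{\rm QCD}$. Lorentz invariance of the vacuum implies that the gluon condensate contributes constants of opposite sign to the two correlators~\cite{VL}:
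\[
G_B\to{\cal G},\qquad G_E\to-{\cal G},\qquad {\cal G}=\frac{\pi}{6N_c}\langle\alpha_sG^a_{\mu\nu}G^{a\mu\nu}\rangle .
\]
Its contribution to $G_3$ is suppressed by $\alpha_s$. Since $[1]=1/\Delta$ and $[\tau]=1/\Delta^2$, we find at leading order in $\alpha_s$
\begin{equation}
\delta V_0=\frac{r^2{\cal G}}\Delta,\qquad \delta V_2'=0,\qquad
\delta V_3=\frac{3{\cal G}}\Delta,\qquad \delta V_4=\frac{6w^2(\Delta)\,{\cal G}}\Delta .
\label{cond}
\end{equation}
The cancellation in $\delta V_2'$ survives the summation of leading logarithms, because $2w_E-1=w$. The condensate therefore enters the spin-orbit force only through the Thomas term,
\[
-\frac{3{\cal G}}{2\Delta}\sum_n\frac{\bb S_n\cdot\bb L}{m_n^2},
\]
with no dependence on $c_F$. Buchm\"uller~\cite{Buch} proposed this pattern for the confining force at long distance. Here it is derived at short distance. Condensate corrections to Coulombic levels, including insertions of the octet spin-dependent potentials, were studied in Refs.~\cite{VL,Pineda}.

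We finally compare with known results and give two consistency tests. Setting $J_n=0$ in Eq.~(\ref{main}) returns the formula of Ref.~\cite{CKO}, and setting also $c_n=1$ returns that of Refs.~\cite{EF,Gromes}. The term $r^2\Delta^3J_0$ is the resummed static energy of Ref.~\cite{PS}. The steps leading to Eq.~(\ref{K}), applied to $\delta V_0$, give $K_0=3a_1/4+e_E$, which reproduces the four-loop logarithms of Ref.~\cite{BGSV}. Setting $\Delta=0$ and dropping $G_3$ in Eqs.~(\ref{f2})--(\ref{f4}) gives the small-$r$ form of the Gaussian field-correlator model~\cite{Simonov}.

The first test is the Gromes relation, which we did not use in deriving $\delta V_2'$. A similar test was made at finite temperature in Ref.~\cite{BEGV}. Work at lowest order in $\alpha_s$. Let the antiquark rest and the quark move, and expand about $\bb x_2$. In $\langle\bb M_1\rangle$, terms (i) and (ii) become $\bb r\times\bb v_1\,[G_B-2\Delta\tau G_E]$, and the Biot--Savart term is absent.

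The insertion now also contains $(\bb r\cdot\bb D)g\bb B$. By Amp\`ere's law, the part of it that correlates with $\bb E$ is $-\frac12\bb r\times D_0\,g\bb E$. This acts like the electric term of Eq.~(\ref{MSO}) with $\Delta$ replaced by $q/2$, and adds $\bb r\times\bb v_1\,[\tau\partial_\tau G_E]$. Differentiating Eq.~(\ref{f0}) as well, we have
\[
\delta V_1'=r\,[-G_B+2\Delta\tau G_E-\tau\partial_\tau G_E],\qquad
\delta V_0'=-r\,[2G_E+\Delta\tau G_E].
\]
Together with Eq.~(\ref{f2}) this gives
\begin{equation}
\delta V_2'-\delta V_1'-\delta V_0'=r\,[\,2G_B+2G_E+\tau\partial_\tau G_E\,].
\end{equation}
The integrand vanishes identically for free gluons, where $G_E=G_B\propto\tau^{-4}$. It also vanishes for the condensate, where $G_E=-G_B$ is constant.

The coefficient $w_E$ cancels from this relation, so the second test concerns it. To first order in a constant background $F_{\mu\nu}$, the gluon propagator in background Feynman gauge is $\delta_{\mu\nu}/p^2-2iF_{\mu\nu}/p^4$. The correlator of $\bb B$ with $A^0$ comes from the second term and is proportional to $\bb r\times\bar{\bb E}/(\tau^2+r^2)$. Its integral over $\tau$ is Eq.~(\ref{bfield}). Since $\int d\tau/(\tau^2+r^2)=\pi/r$, the value $w_E=1$ means that the $\nabla A^0$ part of $\bb E$ contributes $+1$ to $\kappa$. The $\partial_\tau\bb A$ part comes from the $\delta_{\mu\nu}$ term, through the commutator of covariant derivatives, and is $-1/2$ times as large. The sum is $\kappa=1/2$, as Lorentz invariance required.

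To summarize, the correlators in the spin-dependent potential depend on the scale $\Delta$ as well as on $1/r$. We have factorized this dependence, summed its leading logarithms in every spin structure, and obtained the four-loop logarithms of the tensor and spin-spin forces. With the two-loop Wilson-loop calculation of Ref.~\cite{EMPP} and the three-loop anomalous dimension of $c_F$~\cite{GMPS}, the spin-spin potential at $r\neq0$ is determined at next-to-next-to-leading logarithmic accuracy. For the spin-orbit and tensor potentials, the two-loop on-shell results of Ref.~\cite{MST} would still have to be converted to the Wilson-loop scheme. We have not computed the non-logarithmic $\alpha^4$ terms. Nor have we computed the $\alpha^5L$ term of $V_2'$, which needs the one-loop correction to Eq.~(\ref{bfield}) and the leading term of $G_3$.

\end{document}
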